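\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bz}{\mathbf z}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\we}{\wedge}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\mathrm d_x}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\ex}{{\textstyle\bigwedge}}

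\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\title[Gauss--Manin connections of confluent integrals]
{Gauss--Manin connections and intersection forms of confluent
hypergeometric integrals for arbitrary configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Gauss--Manin connection of confluent hypergeometric
integrals by the intersection form, on the part of the cohomology where this
form is defined. The type of confluence, the family of configurations and the
exponents are arbitrary. The formula of Goto and Matsumoto for hyperplanes in
general position acquires one additional term, and we give a necessary and
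sufficient condition for this term to vanish. On the generic stratum of every
type, we obtain closed formulas for the intersection numbers, a Pfaffian
equation and the contiguity relations.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the integral
\[
\int_\square \prod_{i=1}^{l}L_i^{\al_{i0}}\cdot
\exp\Bigl(\sum_{i=0}^{l}\sum_{j=1}^{n_i-1}\al_{ij}g_{ij}\Bigr)\cdot\f ,
\]
where $\f$ is a rational $k$-form, $\square$ is a twisted cycle, and
\[
\log(L_i+L_{i1}s+L_{i2}s^2+\cdots)=\log L_i+\sum_{j\ge1}g_{ij}s^j
\]
for polynomials $L_i,L_{ij}$ of degree at most one in $t_1,\dots,t_k$, with
$L_0=1$. For generic $L_i,L_{ij}$, it is the confluent hypergeometric integral
of type $\lambda=(n_0,\dots,n_l)$ of Kimura, Haraoka and Takano \cite{KHT}.
We do not assume genericity. In particular, every hyperplane arrangement and
every factor $e^{P(t)}$ with a polynomial $P$ are allowed.

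Suppose for the moment that $\lambda=(1,\dots,1)$, that the hyperplanes are in
general position, and that no exponent is an integer. Goto and Matsumoto
\cite[Theorem 3.12]{GM} prove that the Gauss--Manin connection then acts on
logarithmic forms by
\begin{equation}\label{eq:GM}
\na_x^\al\f=\frac1{(\tpi)^k}\sum_J\Bigl(\prod_{j\in J}\al_{j0}\Bigr)
\cI(\f,\f\la J\ra)\,\f\la J\ra\,\dx\log|z\la J\ra| .
\end{equation}
Here $\cI$ is the intersection form, the $|z\la J\ra|$ are the maximal minors
of the coefficient matrix, and the $\f\la J\ra$ are the corresponding
logarithmic forms.

We remove all three assumptions (Theorem \ref{th:main}). The coefficients in
\eqref{eq:GM} are replaced by a bilinear form $\Theta$, which is a logarithmic
derivative of the Pl\"ucker vector and is defined at every configuration.
A second term, containing derivatives of intersection numbers, also appears.
It cannot be omitted in general (Example \ref{ex:counter}). When the
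intersection form is defined on the whole cohomology, this term vanishes if and
only if the linear relations among the classes $\f\la J\ra$ are constant in the
family (Theorem \ref{th:criterion}). This holds on the generic stratum of every
type $\lambda$ for non-resonant exponents. There we evaluate the intersection
numbers and write $\Theta$ in terms of Schur polynomials (Theorem
\ref{th:generic}). We also obtain a Pfaffian equation and contiguity relations
(Theorems \ref{th:Pfaffian} and \ref{th:contiguity}).

The intersection form is defined on the image of the rapid decay cohomology,
and Theorem \ref{th:main} describes the connection on this image. For every
configuration, the image is the whole cohomology group if the exponents avoid
countably many hypersurfaces (Proposition \ref{prop:bijective}). For the other
exponents, we do not describe the quotient by the image.

We mention the closest earlier work. In the non-confluent case, Cohen and Orlik
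\cite{CO} give an algorithm which derives the connection matrices of any
arrangement with non-resonant weights from those in general position \cite{AK}.
Goto \cite{G} extends the intersection numbers and the contiguity relations of
\cite{GM} to the case where exactly one minor vanishes. Belkale, Brosnan and
Mukhopadhyay \cite{BBM} show, for any weighted arrangement, that the map from
compactly supported to ordinary cohomology is given by the contravariant form
of Schechtman and Varchenko \cite{SV}. Our Proposition \ref{prop:kernel}
extends this to irregular connections, and its stepwise descent to the diagonal
is parallel to their argument. In the confluent case, intersection numbers are
computed by Kimura and Taneda \cite{KT} for $k=1$, and by Iwasaki and Matsumoto
\cite{IM} for generalized Airy functions. Mukai \cite{Mu} treats Pfaffian
systems of rank three in two variables, with $k=1$, by intersection matrices.
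Bases of the cohomology groups are studied by Kimura \cite{K1,K2}.

\section{Preliminaries}
We fix $k\ge1$ and positive integers $\lambda=(n_0,\dots,n_l)$ with
$N=\sum n_i\ge k+2$. We put
\[
R=R_0\times\cdots\times R_l,\quad R_i=\C[s]/(s^{n_i}),\qquad
U=\{\xi\in R^*\mid \xi(1)=0\}.
\]
Let $\ep_i:R\to\C$ be the constant term of the $i$-th component. A
\emph{configuration} is a linearly independent tuple $z=(z_0,\dots,z_k)$ in $R$
such that
\[
L=t_0z_0+\cdots+t_kz_k,\qquad L_i=\ep_i(L)
\]
satisfy $L_0=t_0$ and $L_i\not\equiv0$ for all $i$. The condition $L_0=t_0$ is
only a choice of coordinates. Let $Z$ be the variety of configurations. We put
\[
D_i=\{L_i=0\}\subset\P^k,\qquad D=\bigcup D_i,\qquad T=\P^k-D .
\]
The $D_i$ need not be distinct. On $T$, the element $L$ is a unit of $R$. We
set $t_0=1$ there, and write $\dd t=\dd t_1\we\cdots\we\dd t_k$ and
$\pa_a=\pa/\pa t_a$.

The exponents are an arbitrary element $\al\in U$. Its value on $s^j\in R_i$ is
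denoted by $\al_{ij}$. The multivalued factor of our integral is
$u=\exp\al(\log L)$. We put
\[
\theta_\xi=\xi(\dd_tL/L)\quad(\xi\in U),\qquad
\omega=\theta_\al=\dd_t\log u,\qquad \na^{\pm\al}=\dd_t\pm\omega\we .
\]

\begin{remark}
Let $P$ be homogeneous of degree $d\geq1$. It is a linear combination of $d$-th
powers of linear forms $\ell$, and the coefficient of $s^d$ in
$\log(L_i+s\ell)$ is $(-1)^{d-1}\ell^d/(dL_i^d)$. Hence every function
$\prod L_i^{c_i}\exp(\sum P_i/L_i^{\deg P_i})$ occurs as $u$. Linear
independence of the $z_a$ is achieved by adding components $t_0+st_a$ on which
$\al$ vanishes.
\end{remark}

Let $H^\al=H^k(\Omega^\bullet(T),\na^\al)$ be the twisted cohomology group of
rational forms with poles along $D$. Let $H^\al_\rd$ be that of $C^\infty$
forms on $\P^k$ vanishing to infinite order along $D$. The intersection form is
\[
\cI(\f,\psi)=(-1)^{k(k-1)/2}\int_T\f\we\psi\qquad
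(\f\in H^\al_\rd,\ \psi\in H^{-\al}).
\]
The sign is chosen so that the values agree with those in \cite{GM}. We use
the following standard form of Poincar\'e duality.

\begin{fact}[see {\cite{KS}, \cite[\S2]{FSY}}]\label{fact:duality}
\begin{enumerate}
\item These groups are finite-dimensional, and $\cI$ is perfect. The natural
map $\rho:H^\al_\rd\to H^\al$ satisfies
$\int_T\rho(\f)\we\psi=\int_T\f\we\psi$ for all $\psi\in H^{-\al}_\rd$.
\item Let $\cL=(\cO_T,\na^\al)$ and $j:T\hookrightarrow\P^k$. Then $\rho$ is
the map induced on de Rham cohomology by the canonical morphism
$j_!\cL\to j_+\cL$ of $\cD$-modules.
\end{enumerate}
\end{fact}

Part (2) is used only in Proposition \ref{prop:bijective}. When $\rho$ is
bijective, we identify $H^\al_\rd$ with $H^\al$.

We define a symmetric bilinear form on $\ex^pR$ by
\[
B(f_1\we\cdots\we f_p,\ f'_1\we\cdots\we f'_p)=\det\bigl(\al(f_af'_b)\bigr).
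\]
It may be degenerate. Let $E$ be the operator $1\we$ on $\ex R$, where $1$ is
the unit of $R$, and let $i_\xi$ be the contraction with $\xi\in R^*$. We have
\begin{equation}\label{eq:clifford}
i_\xi E+Ei_\xi=\xi(1),\qquad B(Ev,v')=B(v,i_\al v');
\end{equation}
the second identity is a cofactor expansion. For $f\in R$, let $\nu(f)$ be the
operator
\[
f_0\we\cdots\we f_k\longmapsto ff_0\we\cdots\we ff_k
\]
on $\Lambda=\ex^{k+1}R$, and let $A$ be the linear span of all $\nu(f)$. It is a
commutative algebra, and its elements are self-adjoint for $B$.

Let $\{e_J\}_{J\in\cJ}$ be the basis of $\Lambda$ obtained from the basis
$s^j\in R_i$ of $R$, ordered lexicographically in $(i,j)$. We define the minors
$|z\la J\ra|$ and the $k$-forms $\f\la J\ra$ by
\[
\bz=z_0\we\cdots\we z_k=\sum_{J\in\cJ}|z\la J\ra|\,e_J,\qquad
\Phi=\nu(L)^{-1}\bz\,\dd t=\sum_{J\in\cJ}\f\la J\ra\,e_J .
\]
If $\lambda=(1,\dots,1)$, then $\f\la J\ra=|z\la J\ra|\dd t/\prod_{j\in J}L_j$,
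as in \cite{GM}. For vector-valued forms, $\equiv$ means that the components
have the same cohomology classes. We put $y_a=z_a/L=\pa_a\log L$ for
$1\le a\le k$, and $Y=y_1\we\cdots\we y_k$.

\begin{lemma}\label{lem:Y}
We have $\Phi=EY\dd t$ and $i_{\ep_0}\Phi=Y\dd t$. Moreover
$i_\al Y\dd t\equiv0$ in both $H^\al$ and $H^{-\al}$.
\end{lemma}
\begin{proof}
The first two identities follow from $z_0/L=1-\sum t_ay_a$ and $\ep_0(y_a)=0$.
Let $\hat Y_a$ be $Y$ with the factor $y_a$ omitted. Since
$\pa_ay_b=\pa_by_a$, we have $\sum(-1)^{a-1}\pa_a\hat Y_a=0$. Hence
\[
\pm i_\al Y=\sum_a(-1)^{a-1}\bigl(\pa_a\pm\al(y_a)\bigr)\hat Y_a .
\]
Any form $(\pa_a\pm\al(y_a))f\,\dd t$ is $\na^{\pm\al}$-exact.
\end{proof}

\section{Gauss--Manin connections}
We define a symmetric bilinear form $C$ on $\Lambda$, independent of $z$, by
\[
C(v,v')=B(i_{\ep_0}v,i_{\ep_0}v'),\qquad C_{IJ}=C(e_I,e_J).
\]
We use coordinates $(t,t')$ on $T\times T$, and a prime denotes evaluation at
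$t'$. By Lemma \ref{lem:Y},
\begin{equation}\label{eq:bezout}
C(\Phi,\Phi')=\sum_{I,J}C_{IJ}\,\f\la I\ra\otimes\f\la J\ra
=\det(H_{ab})\,\dd t\otimes\dd t',\qquad
H_{ab}=\al\Bigl(\frac{z_az_b}{LL'}\Bigr),
\end{equation}
where $1\le a,b\le k$. This determinant is a Bezoutian, in the sense of
\cite{SS}, of the functions $\pa_a\log u$.

\begin{proposition}\label{prop:kernel}
For any $z\in Z$, $\al\in U$ and $\f\in H^\al_\rd$, we have
\[
\rho(\f)=\frac1{(\tpi)^k}\sum_{I,J\in\cJ}C_{IJ}\,\cI(\f,\f\la I\ra)\,\f\la J\ra .
\]
\end{proposition}
\begin{proof}
We put $w_b=t'_b-t_b$ and $h_b=\sum_aH_{ab}\dd t_a$. Note that
$L'-L=\sum w_bz_b$. Modulo the ideal generated by $\dd w_1,\dots,\dd w_k$, we
have
\begin{align}
\omega-\omega'&=\sum_a\al\Bigl(\frac{z_a}{L}-\frac{z_a}{L'}\Bigr)\dd t_a
=\sum_bw_bh_b,\label{eq:hefer}\\
\dd h_b&=-\sum_{a,c}\al\Bigl(\frac{z_az_bz_c(L+L')}{(LL')^2}\Bigr)
\dd t_c\we\dd t_a=0.\label{eq:closed}
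\end{align}
The last equality holds because the coefficients are symmetric in $a$ and $c$.

Represent $\f$ and an arbitrary $\psi\in H^{-\al}_\rd$ by closed forms, and put
$\chi=\psi(t)\we\f(t')$. Then $\dd\chi=(\omega-\omega')\we\chi$. For
$0\le b\le k$, we set
\[
P_b=\{w_{b+1}=\cdots=w_k=0\}\subset\C^{2k},\qquad
K_b=(\dd w_1\we h_1)\we\cdots\we(\dd w_b\we h_b),
\]
with $K_0=1$. Each $K_b\we\chi$ extends by zero to a Schwartz form on $\C^{2k}$.
On $P_b$, we have
\[
\frac{\dd w_b}{w_b}\we\dd(K_{b-1}\we\chi)=K_b\we\chi .
\]
Indeed, every term on the left is divisible by $\dd w_1\we\cdots\we\dd w_b$.
Thus $\dd K_{b-1}$ contributes nothing by \eqref{eq:closed}, and only the term
$w_bh_b$ of \eqref{eq:hefer} survives multiplication by $K_{b-1}$. By Stokes'
theorem on $P_b\cap\{|w_b|\ge\varepsilon\}$ with $\varepsilon\to0$, we get
\[
\int_{P_b}K_b\we\chi=\tpi\int_{P_{b-1}}K_{b-1}\we\chi .
\]
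Now $P_0$ is the diagonal, and
$K_k=(-1)^{k(k-1)/2}\det(H_{ab})\,\dd t'\we\dd t$. We combine these $k$
equalities and multiply by $(-1)^k$. By \eqref{eq:bezout}, the result is
\[
\sum_{I,J}C_{IJ}\,\cI(\f,\f\la I\ra)\int_T\f\la J\ra\we\psi
=(\tpi)^k\int_T\f\we\psi .
\]
Since $\psi$ is arbitrary, the claim follows from Fact \ref{fact:duality} (1).
\end{proof}

\begin{remark}
Suppose that $\rho$ is bijective. Then the $\f\la J\ra$ span $H^\al$. Take
bases $\{\psi^\pm_p\}$ of $H^{\pm\al}$, and write
$\Phi\equiv\sum v^\pm_p\psi^\pm_p$ with $v_p^\pm\in\Lambda$. The proposition
says that the matrix $(\cI(\psi^+_p,\psi^-_q))$ is $(\tpi)^k$ times the inverse
of $(C(v^-_p,v^+_q))$. Thus the linear relations among the $\f\la J\ra$
determine all intersection numbers.
\end{remark}

The next proof follows the idea of Bernstein's proof of the existence of
$b$-functions \cite{Be}.

\begin{proposition}\label{prop:bijective}
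For any $z\in Z$, the map $\rho$ is bijective if $\al$ lies outside a countable
union of hypersurfaces in $U$.
\end{proposition}
\begin{proof}
First regard the $\al_{ij}$ with $(i,j)\ne(0,0)$ as indeterminates, and work on
$\P^k$ over $\C(\al)$. The module $\cN=j_+\cL=\cO(*D)u$ is holonomic, and hence
of finite length. Therefore the decreasing sequence
$\cN_m=\cD\cdot\cO(-mD)u$ becomes a constant $\cN_\infty$.

The shifts $\al_{i0}\mapsto\al_{i0}\pm1$ $(i\ge1)$ and the derivations
$\pa/\pa\al_{ij}$ $(j\ge1)$ act on $\cN$. They send $u$ to $L_i^{\pm1}u$ and
$g_{ij}u$, and commute with the differential operators defined over $\C$. They
map $\cN_m$ into $\cN_{m-N}$, so they preserve $\cN_\infty$. Let $f$ be a local
generator of $\cO(-mD)$ defined over $\C$, with $m$ large. Applying these
operators to $fu$, we see that $gfu\in\cN_\infty$ for every monomial $g$ in the
$L_i^{\pm1}$ and $g_{ij}$. These monomials span $\cO(T)$: the coordinates of
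$L$ are polynomials in $L_i$ and $g_{ij}$, and their span contains
$t_1,\dots,t_k$. Hence $\cN_m=\cN$ for all $m$.

Each inclusion $\cO(mD)u\subset\cN_m$ amounts to finitely many identities, and
remains valid when $\al$ is specialized outside a hypersurface. Outside
countably many hypersurfaces, we thus have $\cN_m=\cN$ for all $m$. A quotient
of $\cN$ supported on $D$ kills some $\cN_m$, and so it is zero. Therefore
$j_!\cL\to j_+\cL$ is surjective. By duality, the same statement for $-\al$
shows that it is injective. We conclude by Fact \ref{fact:duality} (2).
\end{proof}

Let $X$ be a smooth connected variety, and let $X\ni x\mapsto z(x)\in Z$ be any
morphism. The relative $k$-th cohomology sheaves $\cH^{\pm\al}$ have the fibers
$H^{\pm\al}$, and carry the Gauss--Manin connections
\[
\na_x^{\pm\al}=\dx\pm\al(\dx L/L).
\]
They are holonomic, hence vector bundles on a dense open subset of $X$. We
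replace $X$ by this subset. By Fact \ref{fact:duality}, the groups $H^\al_\rd$
form the bundle $\cH^\al_\rd$ dual to $\cH^{-\al}$. Proposition
\ref{prop:kernel} shows that $\rho$ is a morphism of bundles. For very general
$\al$, it is an isomorphism on a dense open subset; to see this, apply
Proposition \ref{prop:bijective} to a countable Zariski dense set of points.

\begin{lemma}\label{lem:derivative}
We have $\na_x^\al\Phi\equiv E\,i_\al\,\nu(L)^{-1}(\dx\bz)\,\dd t$.
\end{lemma}
\begin{proof}
A dot denotes the derivative along a vector field on $X$. We put $q=\dot L/L$,
so that $\dot y_a=\pa_aq$. Let $Y_a$ be $Y$ with $y_a$ replaced by $q$. Then
$\sum\pa_aY_a=\dot Y$, because the terms containing $\pa_ay_b=\pa_by_a$ cancel
in pairs. Hence
\[
\dot Y+\al(q)Y-\sum_a\bigl(\pa_a+\al(y_a)\bigr)Y_a
=\al(q)Y-\sum_a\al(y_a)Y_a=i_\al(q\we Y).
\]
By \eqref{eq:clifford} and $\al(1)=0$, the covariant derivative of
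$\Phi=EY\dd t$ is therefore represented by
\[
Ei_\al(q\we Y)\dd t=i_\al(q\we EY)\dd t .
\]
On the other hand, $L\we\bz=0$ gives $\dot L\we\bz=-L\we\dot\bz$. Dividing
each of the $k+2$ factors by $L$, we get $q\we EY=-E\nu(L)^{-1}\dot\bz$. It
remains to use $i_\al E=-Ei_\al$ once more.
\end{proof}

In general $\dx\bz$ does not belong to $A\bz$, and there is no operator
``$\dx\log\bz$'' in $A$. However, it always exists as a bilinear form. At any
point of $X$, we define a form on $A\bz$ with values in the cotangent space by
\begin{equation}\label{eq:Theta}
\Theta(a\bz,b\bz)=B(ab\,\bz,\ \dx\bz)\qquad(a,b\in A).
\end{equation}
It is well-defined and symmetric, since $ab\,\bz=a(b\bz)=b(a\bz)$. We extend it
arbitrarily to $\Lambda$, and put $\Theta_{IJ}=\Theta(e_I,e_J)$. As $\Phi$ takes
values in $A\bz$, the tensor $\Theta(\Phi,\Phi')$ is independent of the
extension.

\begin{theorem}\label{th:main}
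For any type $\lambda$, any family of configurations, any $\al\in U$ and any
local section $\f$ of $\cH^\al_\rd$, we have
\[
\na_x^\al\rho(\f)=\frac1{(\tpi)^k}\sum_{I,J\in\cJ}
\Bigl(\Theta_{IJ}\,\cI(\f,\f\la I\ra)+C_{IJ}\,\dx\cI(\f,\f\la I\ra)\Bigr)\f\la J\ra .
\]
\end{theorem}
\begin{proof}
We apply $\na_x^\al$ to Proposition \ref{prop:kernel}. By the Leibniz rule, it
suffices to show that $C(\Phi,\na_x^\al\Phi')=\Theta(\Phi,\Phi')$ in
$H^{-\al}\otimes H^\al$. Put $v=\nu(L')^{-1}(\dx\bz)\dd t'$. By Lemma
\ref{lem:derivative} and \eqref{eq:clifford},
\begin{align*}
C(\Phi,\na_x^\al\Phi')&=B(Y\dd t,\ i_{\ep_0}Ei_\al v)\\
&=B(Y\dd t,\ i_\al v)-B(Y\dd t,\ Ei_{\ep_0}i_\al v)\\
&=B(\Phi,v)-B(i_\al Y\dd t,\ i_{\ep_0}i_\al v).
\end{align*}
The last term vanishes by Lemma \ref{lem:Y}. Since $\nu(L')^{-1}$ is
self-adjoint,
\[
B(\Phi,v)=B\bigl(\nu(L)^{-1}\nu(L')^{-1}\bz,\ \dx\bz\bigr)\,\dd t\otimes\dd t'
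=\Theta(\Phi,\Phi').\qedhere
\]
\end{proof}

We next determine when the formula has the same shape as \eqref{eq:GM}.

\begin{theorem}\label{th:criterion}
Suppose that $\rho$ is bijective on $X$. The identity
\begin{equation}\label{eq:short}
\na_x^\al\f=\frac1{(\tpi)^k}\sum_{I,J\in\cJ}\Theta_{IJ}\,\cI(\f,\f\la I\ra)\,\f\la J\ra
\end{equation}
holds for all constant linear combinations $\f$ of the $\f\la J\ra$ if and only
if the space
\[
\cK_x=\Bigl\{c\in\C^{\cJ}\Bigm|\sum_Jc_J\f\la J\ra=0\text{ in }H^\al\text{ at }x\Bigr\}
\]
is independent of $x\in X$.
\end{theorem}
\begin{proof}
We define bundle maps $p:\cO_X^{\cJ}\to\cH^\al$ and $q:\cH^\al\to\cO_X^{\cJ}$ by
\[
p(c)=\sum_Jc_J\f\la J\ra,\qquad
q(\f)_J=(\tpi)^{-k}\sum_IC_{IJ}\,\cI(\f,\f\la I\ra).
\]
Proposition \ref{prop:kernel} says that $pq=1$. Thus $\Pi=qp$ is a projector
with kernel $\cK=\ker p$. For $\f=p(c)$ with constant $c$, the second term in
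Theorem \ref{th:main} is $p((\dx\Pi)c)$. Hence \eqref{eq:short} is equivalent
to $\Pi\,\dx\Pi=0$. From $\Pi^2=\Pi$ we get $\Pi(\dx\Pi)\Pi=0$, so only the
restriction of $\Pi\,\dx\Pi$ to $\cK$ matters. For a section $c$ of $\cK$, we
have $\Pi(\dx\Pi)c=-\Pi\,\dx c$. Therefore \eqref{eq:short} holds if and only
if $\cK$ is stable under $\dx$, that is, constant.
\end{proof}

\begin{exam}
Let $\lambda=(1,\dots,1)$. Then $A$ consists of all diagonal operators, and
$A\bz$ is spanned by the $e_J$ with $|z\la J\ra|\ne0$. On this space, $\Theta$
is diagonal with entries $(\prod_{j\in J}\al_{j0})\,\dx\log|z\la J\ra|$. Thus
\eqref{eq:short} is \eqref{eq:GM}, summed over the non-zero minors.
\end{exam}

\begin{exam}\label{ex:counter}
The identity \eqref{eq:short} is false in general. Let $k=1$, $\lambda=(6)$,
$z_0=1$ and $z_1=s^2+xs^3$. Let $\al(s^5)=1$, $\al(s^4)=c$, and $\al(s^j)=0$
for $j\le3$. With $t=t_1$ and $Q=c+2x$, we have $u=\exp(-Qt^2/2)$. On
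$X=\{Q\ne0\}$, the groups $H^{\pm\al}$ have the basis $\dd t$, and
$t\,\dd t\equiv0$. Since $C(\Phi,\Phi')=Q\,\dd t\otimes\dd t'$, the map $\rho$ is
bijective. Put
\[
g=(LL')^{-1}=1-(t+t')z_1+(t^2+tt'+t'^2)z_1^2 .
\]
The coefficient of $\dd x$ in $\Theta(\Phi,\Phi')$ is
\[
\bigl(\al(g)\al(gz_1s^3)-\al(gs^3)\al(gz_1)\bigr)\dd t\otimes\dd t'
=-Q\,tt'\,\dd t\otimes\dd t'\equiv0 .
\]
Hence the right-hand side of \eqref{eq:short} is zero, while
$\na_x^\al(\dd t)\equiv-(\dd x/Q)\,\dd t$. The whole connection comes from the
second term of Theorem \ref{th:main}. For $c\ne0$, its pole $Q=0$ is not a zero
of any non-trivial minor.
\end{exam}

\section{Configurations in general position}
Let $\cM$ be the set of integer vectors $\mu=(\mu_0,\dots,\mu_l)$ with
$0\le\mu_i\le n_i$ and $\sum\mu_i=k+1$. Let $\cJ_\mu$ consist of those
$J\in\cJ$ which take $\mu_i$ monomials from $R_i$ for each $i$. We denote by
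the same letter $\mu$ the element of $\cJ_\mu$ which takes
$1,s,\dots,s^{\mu_i-1}$. The generic stratum of \cite{KHT} is
\[
Z_\lambda=\{z\in Z\mid |z\la\mu\ra|\ne0\text{ for all }\mu\in\cM\}.
\]

If $J\in\cJ_\mu$ takes the exponents $j_{i1}<\cdots<j_{i\mu_i}$ from $R_i$, we put
\[
\sigma_J=\prod_{i=0}^l
\frac{\det(s_{ip}^{\,j_{iq}})_{1\le p,q\le\mu_i}}
{\det(s_{ip}^{\,q-1})_{1\le p,q\le\mu_i}},
\]
which is a product of Schur polynomials. Let $A_\mu$ be the ring of polynomials
symmetric in each group of variables $s_{i1},\dots,s_{i\mu_i}$, modulo the span
of the analogous products with $j_{i\mu_i}\ge n_i$ for some $i$. It is the
cohomology ring of the product of Grassmannians $\prod_i\mathrm{Gr}(\mu_i,n_i)$.
It has the basis $\{\sigma_J\}_{J\in\cJ_\mu}$, in which $\sigma_\mu=1$ and the
other elements are nilpotent. We put
\[
\Delta_\mu=\sum_{J\in\cJ_\mu}|z\la J\ra|\,\sigma_J\in A_\mu,\qquad
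\Delta=(\Delta_\mu)_{\mu\in\cM}.
\]
The following description of exterior powers is classical; cf.\ \cite{LT}.

\begin{lemma}\label{lem:schur}
We have $A=\prod_\mu A_\mu$, and $\Lambda$ is a free $A$-module of rank one,
with $\sigma_Je_\mu=e_J$ for $J\in\cJ_\mu$. The vector
$\bz=\Delta\sum_\mu e_\mu$ generates $\Lambda$ if and only if all
$|z\la\mu\ra|$ are non-zero.
\end{lemma}
\begin{proof}
We have $\Lambda=\bigoplus_\mu\bigotimes_i\ex^{\mu_i}R_i$. The $\mu$-th summand
is the space of polynomials alternating in each group of variables, modulo the
$s_{ip}^{n_i}$. Division by the Vandermonde determinants identifies it with
$A_\mu$, and $e_J$ with $\sigma_J$. For $f=(f_i)$, the operator $\nu(f)$ acts on
it by $\prod_{i,p}f_i(s_{ip})$. Different $\mu$ give different multidegrees in
$(f_0,\dots,f_l)$, and these products span $A_\mu$ by polarization. Thus
$A=\prod A_\mu$. Finally, $\Delta_\mu$ is a unit if and only if its constant
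term $|z\la\mu\ra|$ is non-zero.
\end{proof}

On $Z_\lambda$, we thus have $\dx\bz=(\dx\log\Delta)\bz$, where
$\dx\log\Delta=\Delta^{-1}\dx\Delta$. The inverse of $\Delta_\mu$ is a finite
geometric series, with poles only along $|z\la\mu\ra|=0$.

Let $\kappa_i=s^{n_i-1}\in R_i$. We say that $\al$ is \emph{non-resonant} if
\[
\al(\kappa_i)\ne0\quad(n_i\ge2),\qquad\al(\kappa_i)\notin\Z\quad(n_i=1).
\]
Then $B$ is non-degenerate on $R$. For $\xi\in R^*$, put
$\tilde\xi_i=\sum_j\xi_{ij}s^{n_i-1-j}$, where $\xi_{ij}$ is the value of $\xi$
on $s^j\in R_i$. The form on $R^*$ inverse to $B$ is
\[
B^*(\xi,\xi')=\sum_{i=0}^l\operatorname*{Res}_{s=0}
\frac{\tilde\xi_i\,\tilde\xi'_i}{\tilde\al_i}\,\frac{\dd s}{s^{n_i}} .
\]
We need the following auxiliary statement. For special types and special
points, see \cite{K1,K2}. A proof is included in Appendix \ref{app}.

\begin{lemma}\label{lem:basis}
Let $z\in Z_\lambda$, and let $\al$ be non-resonant. Then
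$\xi_1\we\cdots\we\xi_k\mapsto\theta_{\xi_1}\we\cdots\we\theta_{\xi_k}$ induces
isomorphisms $\ex^k(U/\C\al)\to H^{\pm\al}$. They trivialize $\cH^{\pm\al}$ on
the whole of $Z_\lambda$.
\end{lemma}

\begin{theorem}\label{th:generic}
Let $X=Z_\lambda$, and let $\al$ be non-resonant. Then $\rho$ is bijective, and
\[
\cI(\theta_{\xi_1}\we\cdots\we\theta_{\xi_k},\
\theta_{\xi'_1}\we\cdots\we\theta_{\xi'_k})
=(\tpi)^k\det\bigl(B^*(\xi_a,\xi'_b)\bigr)
\]
for $\xi_a,\xi'_b\in U$. For any constant linear combination $\f$ of the
$\f\la J\ra$, we have
\[
\na_x^\al\f=\frac1{(\tpi)^k}\sum_{\mu\in\cM}\ \sum_{I,J\in\cJ_\mu}
B\bigl(e_I,(\dx\log\Delta_\mu)e_J\bigr)\,\cI(\f,\f\la I\ra)\,\f\la J\ra .
\]
\end{theorem}
\begin{proof}
Put $W=\ker\al\cap\ker\ep_0$. The orthogonal complement of $1$ in $R$ is
$\ker\al=\C1\oplus W$, so $B$ is non-degenerate on $W$. Take an orthonormal
basis $v_1,\dots,v_{N-2}$ of $W$, and put $\zeta_p=B(v_p,\cdot)\in U$. These
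elements give a basis of $U/\C\al$. For a $k$-subset $P$ of $\{1,\dots,N-2\}$,
let $v_P$ and $\theta_P$ be the exterior products of the $v_p$ and of the
$\theta_{\zeta_p}$ over $p\in P$.

By Lemma \ref{lem:Y}, the class of $Y\dd t$ is killed by $i_{\ep_0}$ and
$i_\al$. Hence it lies in $\ex^kW\otimes H^{\pm\al}$, and equals
$\sum_Pv_P\theta_P$. Proposition \ref{prop:kernel} now reads
\[
\rho(\f)=(\tpi)^{-k}\sum_P\cI(\f,\theta_P)\,\theta_P .
\]
The $\theta_P$ form bases of $H^{\pm\al}$ by Lemma \ref{lem:basis}, and $\cI$ is
perfect. Thus $\rho$ is bijective, and
$\cI(\theta_P,\theta_{P'})=(\tpi)^k\delta_{PP'}$. The first formula follows,
because the $\zeta_p$ are orthonormal for $B^*$, and $B^*(\al,U)=0$.

Since $\Phi\equiv\sum(Ev_P)\theta_P$, the space $\cK_x$ is constant, and
\eqref{eq:short} holds. By \eqref{eq:Theta} and Lemma \ref{lem:schur},
$\Theta(v,v')=B(v,(\dx\log\Delta)v')$ on $\Lambda$. The summands of $\Lambda$
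for different $\mu$ are orthogonal, and we obtain the second formula.
\end{proof}

\section{Pfaffian equations}
Let $\square$ be a locally constant family of twisted cycles with rapid decay
\cite{H}. We use only the property that $\f\mapsto\int_\square u\f$ is a
horizontal section of the dual of $\cH^\al$. We put
\[
\bF(\al;z)=\int_\square u\,\Phi,\qquad \cW^\al=E\bigl(\ex^k\ker\al\bigr).
\]
By Lemma \ref{lem:Y}, $\bF$ takes values in $\cW^\al$. This space has dimension
$\binom{N-2}{k}$ if $\al\ne0$, and contains $Ei_\al\Lambda$.

\begin{theorem}\label{th:Pfaffian}
Let $\al\in U$ be arbitrary. If a family satisfies $\dx\bz=\eta\,\bz$ for an
$A$-valued $1$-form $\eta$, then
\[
\dx\bF=E\,i_\al\,\eta\,\bF .
\]
In particular, $\dx\bF=E\,i_\al\,(\dx\log\Delta)\,\bF$ on $Z_\lambda$.
\end{theorem}
\begin{proof}
Since $A$ is commutative, $\nu(L)^{-1}(\dx\bz)\dd t=\eta\,\Phi$. We integrate
Lemma \ref{lem:derivative} over $\square$.
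\end{proof}

We fix $\mu\in\cM$ with $\mu_0\ge1$, and put $\beta=\al-\sum\mu_i\ep_i$. The
confluent hypergeometric function of \cite{KHT} is
\[
F=\int_\square e^{\beta(\log L)}\dd t
=\frac1{|z\la\mu\ra|}\int_\square u\,\f\la\mu\ra .
\]
To see that the system above is a Pfaffian equation of $F$, we express the
entries of $\bF$ by derivatives of $F$. Let $\al$ be non-resonant. Then the
form $\beta(ff')$ on $R$ is non-degenerate. Hence any $\xi_1,\dots,\xi_k\in U$
can be written as $\xi_p=\beta(f_p\,\cdot)$ with $f_p\in R$. Fix a point
$z\in Z_\lambda$, and write $\prod L_i^{\mu_i}=t_0\ell_1\cdots\ell_k$ at this
point, with linear forms $\ell_p$. For $1\le p,a\le k$, let $\delta_{pa}$ be the
constant vector field on $Z$ such that $\delta_{pa}L=\ell_pf_pz_a$. It is
tangent to $Z$, since $\ep_0(z_a)=0$.

\begin{proposition}
At the point $z$, we have
\[
\det(\delta_{pa})F=\int_\square u\,\theta_{\xi_1}\we\cdots\we\theta_{\xi_k}.
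\]
\end{proposition}
\begin{proof}
For a permutation $\pi$, the derivative
$\prod_p\delta_{p\pi(p)}e^{\beta(\log L)}$ is $e^{\beta(\log L)}$ times a sum
over the set partitions of $\{1,\dots,k\}$. A block $P$ contributes the factor
\[
(-1)^{\#P-1}(\#P-1)!\ \beta\Bigl(\prod_{p\in P}\ell_pf_pz_{\pi(p)}/L\Bigr).
\]
If a block contains $p\ne q$, the term is unchanged by exchanging $\pi(p)$ and
$\pi(q)$, and it cancels in the determinant. The remaining terms give
$e^{\beta(\log L)}\ell_1\cdots\ell_k\det(\xi_p(y_a))=u\det(\xi_p(y_a))$.
\end{proof}

\begin{exam}
Let $k=1$, $\lambda=(4)$, $z=(1,s+xs^3)$, and let $\al$ be the coefficient of
$s^3$. Then $u=\exp(xt+t^3/3)$. Writing $e_{pq}=s^p\we s^q$, we have
$\bF=Fe_{01}-F_1e_{02}$ with $F_1=\int_\square tu\,\dd t$. Here $\Delta=1+xh$
with $h=s_{01}^2+s_{01}s_{02}+s_{02}^2$, and $\dx\log\Delta=(h-xh^2)\dd x$.
Hence
\[
\frac{\dd\bF}{\dd x}=Ei_\al\bigl(F(e_{03}-xe_{23})-F_1e_{13}\bigr)
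=F_1e_{01}+xFe_{02}.
\]
This is the Airy equation $F''+xF=0$.
\end{exam}

\section{Contiguity relations}
Let $z\in Z_\lambda$, let $\al$ be non-resonant, and fix $1\le i\le l$. The shift
$\al^{(i)}=\al+\ep_i-\ep_0$ multiplies $u$ by $L_i$. Put
$\bar R=R/(\kappa_0,\kappa_i)$. We define $\bar\nu$ and $\bar A$ for
$\ex^k\bar R$ in the same way as $\nu$ and $A$.

For $p\in\{0,i\}$, division of the $p$-th component by $s$, followed by
projection, gives an $R$-linear surjection $\ker\ep_p\to\bar R$. Let
$\pi_p:\Lambda\to\ex^k\bar R$ be $i_{\ep_p}$ followed by the $k$-th exterior
power of this map. For an index $\bar\mu$ of $\ex^k\bar R$, the coefficient of
$e_{\bar\mu}$ in $\pi_p\bz$ is $\pm|z\la\mu\ra|$, where $\mu$ is obtained from
$\bar\mu$ by adding $1$ to the $p$-th entry. By Lemma \ref{lem:schur} for
$\ex^k\bar R$, both $\pi_0\bz$ and $\pi_i\bz$ are generators over $\bar A$.
Their ratio $G_i(z)=\pi_i\bz/\pi_0\bz$ is a unit of $\bar A$.

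\begin{theorem}\label{th:contiguity}
We have
\[
\pi_i\bF(\al^{(i)};z)=G_i(z)\,\pi_0\bF(\al;z).
\]
The maps $\pi_0:\cW^\al\to\ex^k\bar R$ and
$\pi_i:\cW^{\al^{(i)}}\to\ex^k\bar R$ are isomorphisms independent of $z$.
\end{theorem}
\begin{proof}
Since $\pi_p\nu(f)=\ep_p(f)\bar\nu(f)\pi_p$, we have
$L_p\pi_p\Phi=\bar\nu(L)^{-1}\pi_p\bz\,\dd t$. Hence
$L_i\pi_i\Phi=G_i\pi_0\Phi$, and integration gives the relation.

Let $\gamma$ be $\al$ or $\al^{(i)}$, and let $\{p,q\}=\{0,i\}$. The contraction
$i_{\ep_p}$ maps $\cW^\gamma$ isomorphically onto
$\ex^k(\ker\gamma\cap\ker\ep_p)$. The kernel of $\ker\ep_p\to\bar R$ is
$\C\kappa_q$, and $\gamma(\kappa_q)\ne0$. Thus
$\ker\gamma\cap\ker\ep_p\to\bar R$ is an isomorphism.
\end{proof}

For $\lambda=(1,\dots,1)$, the operator $G_i$ is, up to signs, the diagonal
matrix of ratios of minors in \cite[Theorem 5.3]{GM}.

\appendix
\section{Proof of Lemma \ref{lem:basis}}\label{app}
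We use a confluent version of the logarithmic bundle of Dolgachev and Kapranov
\cite{DK}, and the usual reduction of pole orders by a residue homotopy; cf.\
\cite{De}. It suffices to treat $\al$, since $-\al$ is also non-resonant.

Let $V\subset R$ be the span of $z_0,\dots,z_k$, and $V^\perp\subset R^*$ its
annihilator. The ideals of $R$ are $I_m=\prod s^{m_i}R_i$ with $0\le m_i\le n_i$.
The condition $z\in Z_\lambda$ means that $R=V\oplus I_\mu$ for all
$\mu\in\cM$. Let $0\ne L\in V$ and $LR=I_m$. Then $\sum m_i\le k$, since
otherwise $L$ would lie in some $I_\mu$. Thus $LR$ contains some $I_\mu$, and
$V+LR=R$. It follows that $\xi\otimes L\mapsto\xi(L\,\cdot)$ defines an exact
sequence of vector bundles
\begin{equation}\label{eq:steiner}
0\to V^\perp\otimes\cO(-1)\to U\otimes\cO\to\cE\to0
\end{equation}
on $\P^k$, where $\cE$ has rank $k$.

The map $\xi\mapsto\theta_\xi$ kills the subbundle, and induces
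$\cE\to\Omega^1(*D)$. For $\xi,\xi'\in R^*$, put $f=\xi(L)/\xi'(L)$ and
$f_i=L_i/\xi'(L)$ on the open set $\xi'(L)\ne0$. The sections
\begin{equation}\label{eq:sections}
\frac{\xi(L\,\cdot)-f\xi'(L\,\cdot)}{\xi'(L)},\qquad
\ep_i-\frac{\xi'(L\,\cdot)}{\xi'(L)}
\end{equation}
of $U\otimes\cO$ are mapped to $\dd f$ and $\dd\log f_i$. Hence the image of
$\cE$ contains $\Omega^1$ and the $\dd\log f_i$. By comparing ranks, we see that
$\cE$ is a subsheaf of $\Omega^1(*D)$. It is generated by the closed forms
$\theta_\xi$. Therefore, for every divisor $M=\sum m_iD_i$, the sheaves
$\cE^p(M)=(\ex^p\cE)(M)$ form a subcomplex of $(\Omega^\bullet(*D),\na^\al)$.

Since $\kappa_iL=L_i\kappa_i$ vanishes on $D_i$, evaluation at $\kappa_i$
induces a map $r_i:\cE\to\cO_{D_i}$. By \eqref{eq:sections}, it kills $\Omega^1$
and sends $\dd\log f_j$ to $\ep_j(\kappa_i)$. We let $r_i$ act by contraction
on $\cE^\bullet(M)/\cE^\bullet(M-D_i)$. A local section of this quotient is a
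sum of terms $g\prod f_j^{-m_j}\theta$, where $g\in\cO$ and $\theta$ is a
product of forms $\theta_\xi$ with constant $\xi$. Both $\theta$ and
$r_i\theta$ are represented by closed forms. Hence
$\na^\al r_i+r_i\na^\al$ multiplies such a term by
\[
r_i\Bigl(\omega-\sum_jm_j\dd\log f_j\Bigr)=
\begin{cases}\al(\kappa_i)&(n_i\ge2),\\ \al(\kappa_i)-m_i&(n_i=1).\end{cases}
\]
This number is non-zero, so the quotient is acyclic. Passing to the limit over
$M\ge0$, we see that $\cE^\bullet\to\Omega^\bullet(*D)$ is a quasi-isomorphism.

By \eqref{eq:steiner}, $\cE^p$ has a resolution with terms
$\mathrm{Sym}^jV^\perp\otimes\ex^{p-j}U\otimes\cO(-j)$, $0\le j\le p$. The sheaf
$\cO(-j)$ has no cohomology for $1\le j\le k$. Thus, for $p\le k$, the sheaf
$\cE^p$ has no higher cohomology and $H^0(\cE^p)=\ex^pU$. As $T$ is affine,
$H^\al$ is the $k$-th hypercohomology group of $\Omega^\bullet(*D)$. We obtain
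\[
H^\al=\ex^kU\big/\bigl(\al\we\ex^{k-1}U\bigr)=\ex^k(U/\C\al).
\]
Finally, $V^\perp$ forms a vector bundle on $Z_\lambda$, and all maps above
are linear over functions of $z$. The same argument on
$\P^k\times Z_\lambda$ gives the trivialization of $\cH^\al$. \qed

\end{document}
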